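# A short proof of the volume ratio theorem for projective tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giladi, Prochno, Schütt, Tomczak-Jaegermann and Werner estimated the volume ratio of $\ell_p^n\otimes_\pi\ell_q^n\otimes_\pi\ell_r^n$. We derive their theorem from two short lemmas, proved by Khintchine's inequality and by a counting argument. The proof gives constants independent of $p,q,r$ and works for any number of factors. A separate final section settles the range they left open, confirming a conjecture of Prochno.

## 1. Introduction

All spaces are real. The volume ratio of an $N$-dimensional normed space $X$ with unit ball $K$ is
$$\operatorname{vr}(X)=\big(|K|/|\mathcal E|\big)^{1/N}\ge 1,$$
where $\mathcal E$ is the ellipsoid of maximal volume in $K$. We write $a_+=\max(a,0)$.

**Theorem A** (Giladi, Prochno, Schütt, Tomczak-Jaegermann, Werner [7]). *Let $1\le p\le q\le r\le\infty$ and $X=\ell_p^n\otimes_\pi\ell_q^n\otimes_\pi\ell_r^n$. Up to constants independent of $n$,*
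$$
\operatorname{vr}(X)\asymp
\begin{cases}
1, & r\le2,\\
n^{(\frac12-\frac1q-\frac1r)_+}, & p\le2\le q,\ \ \frac1p+\frac1q+\frac1r\ge1,\\
n^{\frac1p-\frac12}, & p\le2\le q,\ \ \frac1p+\frac1q+\frac1r\le1,\\
n^{(\frac12-\frac1p-\frac1q-\frac1r)_+}, & p\ge2.
\end{cases}
$$
*If $q\le2\le r$, then $1\lesssim\operatorname{vr}(X)\lesssim n^{\min(\frac12-\frac1r,\ \frac1q-\frac12)}$.*

### Previous work

Schütt [12] settled the case of two factors, following Szarek and Tomczak-Jaegermann [13]. Defant and Prengel [4] treated $k$ equal factors, and [7] has partial results for $k$ arbitrary factors.

For $q\le2\le r$, Prochno [11] recently showed that the upper bound in Theorem A is sharp when $\frac1p+\frac1q+\frac1r\ge2$. Using an inequality of Boedihardjo [2], he also showed that it is always sharp up to a factor $(\log en)^{4(1-1/q)}$. He conjectured that the logarithm can be removed.

Prochno takes the volume estimate and the upper bounds from [7]. To my knowledge, [7] contains the only earlier proof of Theorem A.

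### What is new

The main contribution is the proof of Theorem A in Section 2. It compares with the original as follows.

| Step | Tools in [7] | Here |
|---|---|---|
| Upper bound on the volume | Three-fold Chevet inequality, Gaussian–Rademacher comparison, Schütt's volume lemma, Blaschke–Santaló inequality | Counting averages of elementary tensors |
| Lower bounds on the volume and inradius | Khintchine's inequality, Praciano-Pereira's multilinear Hardy–Littlewood inequality, Schütt's bilinear estimates | Khintchine's inequality with two choices of test vectors |
| Upper bound on the inradius | The Arias–Farmer theorem on diagonal tensors, Chevet's inequality | Hölder's inequality and $\operatorname{vr}\ge1$ |

Apart from Khintchine's inequality, none of the results in the middle column is assumed.

It costs nothing to treat $k\ge2$ factors, and all cases then merge into one formula. Let $1\le p_1\le\dots\le p_k\le\infty$. Choose $m\in\{0,\dots,k-1\}$ such that
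$$p_j\le2\ \text{ for } j\le m,\qquad p_j\ge2\ \text{ for } m<j<k.$$
With the convention $p_0=1$, put
$$\tau=\sum_{j>m}\frac1{p_j},\qquad \kappa=\Big(\min\Big\{\frac12-\tau,\ \frac1{p_m}-\frac12\Big\}\Big)_+ .$$
From now on, implied constants depend only on the number of factors.

**Theorem B.** *For $X=\ell_{p_1}^n\otimes_\pi\dots\otimes_\pi\ell_{p_k}^n$ we have $\operatorname{vr}(X)\asymp n^\kappa$.*

Section 2 proves the upper bound in all cases, and the lower bound when $m\le1$. Together with $\operatorname{vr}(X)\ge1$, **this is all of Theorem A**, with absolute constants. Indeed, for $k=3$:

- $m=0$ is the range $p\ge2$, and $\kappa=(\frac12-\frac1p-\frac1q-\frac1r)_+$.
- $m=1$ is the range $p\le2\le q$, and $\kappa=(\min\{\frac12-\frac1q-\frac1r,\frac1p-\frac12\})_+$. The first term attains the minimum exactly when $\frac1p+\frac1q+\frac1r\ge1$.
- $m=2$ is the range $q\le2$, and $\kappa=(\min\{\frac12-\frac1r,\frac1q-\frac12\})_+$. This vanishes if $r\le2$.

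Section 3, which is not needed for Theorem A, proves the lower bound for $m\ge2$. For $k=3$ this gives Prochno's conjecture.

**Borrowed ideas.** The reduction by symmetry, the inscribed cube, the passage to slices and the diagonal test tensor all appear in [7]. Inequality (2) below is the multilinear form of Littlewood's mixed-norm inequality [8]. The counting argument is Maurey's empirical method [10]; see [3] for related volume bounds for convex hulls. All these steps are proved here.

## 2. Proof of Theorem A

We use three textbook facts.

- The ellipsoid of maximal volume in a convex body is unique.
- Khintchine's inequality: $\|b\|_2\le\sqrt3\,\mathbb E|\sum_t\varepsilon_tb_t|$. Here and below, the $\varepsilon$'s are independent uniform signs.
- The unit ball of $\ell_s^N$ satisfies $|B_s^N|^{1/N}\asymp N^{-1/s}$, uniformly in $s\ge1$. This follows from $N^{-1/s}B_\infty^N\subset B_s^N\subset N^{1-1/s}B_1^N$.

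Put $N=n^k$. The unit ball of $X$ is
$$K=\operatorname{conv}\{x^1\otimes\dots\otimes x^k:\ x^j\in B_{p_j}^n\}\subset\mathbb R^N.$$
The dual norm $\|A\|$ of an array $A=(A_i)_{i\in[n]^k}$ is the norm of the multilinear form $\sum_iA_i\,x^1_{i_1}\cdots x^k_{i_k}$ on $\ell_{p_1}^n\times\dots\times\ell_{p_k}^n$. We write $\|A\|_s$ for the $\ell_s$-norm of its entries. The inradius of $K$ is $1/h$, where
$$h=\max_{A\ne0}\|A\|_2/\|A\|.$$

By uniqueness, $\mathcal E$ is invariant under sign changes and permutations of the coordinates in each factor. The sign changes force its quadratic form to be diagonal, and the permutations force the diagonal to be constant. Hence $\mathcal E=h^{-1}B_2^N$, and
$$\operatorname{vr}(X)\asymp n^{k/2}\,|K|^{1/N}\,h. \tag{1}$$

### 2.1. A cube and a ball inside $K$

**Lemma 1.** *Let $A$ be a $d$-linear form on $\ell_{q_1}^n\times\dots\times\ell_{q_d}^n$, where $d\ge1$ and $1\le q_j\le\infty$. Put $\sigma=\sum_j1/q_j$. Then*
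$$\|A\|_1\lesssim n^{\sigma+(d-1)/2}\|A\|,\qquad \|A\|_2\lesssim n^{(\sigma-1/2)_+}\|A\|.$$

*Proof.* Take $x^j\in B_{q_j}^n$ and put $w_i=x^1_{i_1}\cdots x^d_{i_d}$. We first show that, for each $j$,
$$\sum_{t=1}^n\Big(\sum_{i:\,i_j=t}A_i^2w_i^2\Big)^{1/2}\lesssim\|A\|. \tag{2}$$
Let
$$S_t=\sum_{i:\,i_j=t}A_iw_i\prod_{j'\ne j}\varepsilon^{j'}_{i_{j'}}.$$
The balls $B_{q_1}^n,\dots,B_{q_d}^n$ are invariant under sign changes, so $\sum_t|S_t|\le\|A\|$. Apply Khintchine's inequality to the $d-1$ sign vectors in turn, using $\mathbb E\|(Y_a)_a\|_2\ge\|(\mathbb E|Y_a|)_a\|_2$ between applications. This bounds the $t$-th term of (2) by $3^{(d-1)/2}\,\mathbb E|S_t|$, and (2) follows.

For the first estimate, take constant vectors $x^j_t=n^{-1/q_j}$, so that $w_i=n^{-\sigma}$. Then apply Cauchy–Schwarz to the $n^{d-1}$ entries of each slice $\{i:i_j=t\}$.

For the second, normalize $\|A\|_2=1$ and take
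$$x^j_t=\nu_j(t)^{1/q_j},\qquad\text{where}\quad \nu_j(t)=\frac1{2n}+\frac12\sum_{i:\,i_j=t}A_i^2 .$$
These are unit vectors, because $\sum_t\nu_j(t)=1$. By Cauchy–Schwarz,
$$\sum_{i:\,i_j=t}A_i^2w_i\le\sqrt{2\nu_j(t)}\,\Big(\sum_{i:\,i_j=t}A_i^2w_i^2\Big)^{1/2}.$$
Divide by $\sqrt{\nu_j(t)}$, sum over $t$ and $j$, and use (2). With $u_i=\min_j\nu_j(i_j)\in[\frac1{2n},1]$, we have $w_i\ge u_i^\sigma$, and so
$$\|A\|\gtrsim\sum_iA_i^2\,w_i\sum_j\nu_j(i_j)^{-1/2}\ \ge\ \sum_iA_i^2\,u_i^{\sigma-1/2}\ \ge\ (2n)^{-(\sigma-1/2)_+}.\qquad\square$$

Now let $A$ be a $k$-linear form on $\ell_{p_1}^n\times\dots\times\ell_{p_k}^n$, and let $0\le l<k$. Fixing the first $l$ indices splits $A$ into $n^l$ forms in $k-l$ variables, each of norm at most $\|A\|$. Apply Lemma 1 to each of them. With $\sigma_l=\sum_{j>l}1/p_j$, we get
$$\|A\|_1\lesssim n^{\frac k2+\frac{l-1}2+\sigma_l}\|A\|,\qquad h\lesssim n^{\frac l2+(\sigma_l-\frac12)_+}. \tag{3}$$

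### 2.2. The volume of $K$

Put $\theta=\frac{m-1}2+\tau$.

**Lemma 2.** $|K|^{1/N}\asymp n^{-k/2-\theta}$.

*Proof.* By duality, the first estimate in (3) with $l=m$ says that $K$ contains a cube of side $\gtrsim n^{-k/2-\theta}$. This is the lower bound.

For the upper bound, let $V_j$ be a maximal $\frac12$-separated subset of $B_{p_j}^n$ in the $\ell_{p_j}$-metric. Comparing volumes shows that $V_j$ has at most $5^n$ points. Maximality gives $B_{p_j}^n\subset V_j+\frac12B_{p_j}^n$, hence $B_{p_j}^n\subset2\operatorname{conv}V_j$. Thus $K\subset2^k\operatorname{conv}V$, where
$$V=\{v^1\otimes\dots\otimes v^k:v^j\in V_j\}$$
has at most $5^{kn}$ points. Put $s=\min(p_k,2)$. Every $v\in V$ satisfies
$$\|v\|_s\le R:=\prod_jn^{(1/s-1/p_j)_+}.$$

Let $M=n^{k-1}$. Given $T\in\operatorname{conv}V$, take independent random points $\xi_1,\xi_1',\dots,\xi_M,\xi_M'$ of $V$ with a common law of mean $T$. Since $s\le2$, real numbers $b_a$ satisfy
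$$\mathbb E\Big|\sum_a\varepsilon_ab_a\Big|^s\le\Big(\sum_ab_a^2\Big)^{s/2}\le\sum_a|b_a|^s.$$
Jensen's inequality, the symmetry of $\xi_a-\xi_a'$, and this estimate in each coordinate give
$$\mathbb E\Big\|\sum_{a=1}^M(\xi_a-T)\Big\|_s^s\le\mathbb E\Big\|\sum_{a=1}^M\varepsilon_a(\xi_a-\xi_a')\Big\|_s^s\le M(2R)^s.$$
So $T$ is within $\ell_s$-distance $2RM^{1/s-1}$ of an average of $M$ points of $V$. There are at most $5^{knM}=5^{kN}$ such averages. Therefore
$$|K|^{1/N}\lesssim R\,M^{1/s-1}N^{-1/s}=R\,n^{1-k-1/s}.$$
If $p_k<2$, then $m=k-1$, $R=1$ and $1/s=\tau$. If $p_k\ge2$, then $s=2$ and $R=n^{(k-m)/2-\tau}$. In both cases the right-hand side equals $n^{-k/2-\theta}$. $\square$

### 2.3. Conclusion

By (1) and Lemma 2,
$$\operatorname{vr}(X)\asymp h\,n^{-\theta}. \tag{4}$$

*Upper bound.* Taking $l=m$ in (3) gives $\operatorname{vr}(X)\lesssim n^{(1/2-\tau)_+}$. If $m\ge1$, we may also take $l=m-1$. Since $\sigma_{m-1}=1/p_m+\tau\ge\frac12$, this gives $\operatorname{vr}(X)\lesssim n^{1/p_m-1/2}$. Hence $\operatorname{vr}(X)\lesssim n^\kappa$.

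*Lower bound for $m\le1$.* Since $\operatorname{vr}(X)\ge1$, we may assume $\kappa>0$.

If $m=0$, an array with one nonzero entry shows that $h\ge1$. Then (4) gives $\operatorname{vr}(X)\gtrsim n^{1/2-\tau}=n^\kappa$.

If $m=1$, take the diagonal form $A=\sum_tx^1_t\cdots x^k_t$. It has $\|A\|_2=\sqrt n$, and $\|A\|\le n^{(1-1/p_1-\tau)_+}$ by Hölder's inequality. Then (4) gives
$$\operatorname{vr}(X)\gtrsim n^{\frac12-\tau-(1-\frac1{p_1}-\tau)_+}=n^\kappa.$$

This completes the proof of Theorem A. $\blacksquare$

## 3. Beyond Theorem A: the lower bound for $m\ge2$

We need a replacement for the diagonal form. Following Prochno [11], we use a sparse array of random signs and interpolate. He puts the signs on the addition table of $\mathbb Z_n$. We choose the support at random too, which removes the logarithm.

A *line* in $[n]^d$ is a set obtained by fixing all coordinates but one. Write $\|A\|_{\rm op}$ for the norm of a form on $\ell_2^n\times\dots\times\ell_2^n$.

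**Proposition 3.** *For $d\ge2$ and $n\ge1$ there is an array $A\in\{0,\pm1\}^{[n]^d}$, with at most one nonzero entry on each line, such that $\|A\|_2^2\gtrsim n^{d-1}$ and $\|A\|_{\rm op}\lesssim1$.*

The proof is related to the Kahn–Szemerédi method [6] and to the trimming of Feige and Ofek [5]. For centered Bernoulli arrays, the expected norm is bounded at density $n^{-1-\delta}$ with $\delta>0$, by Lucca and Pesenti [9]. At the density $1/n$ that we need, it has order $\sqrt{\log n/\log\log n}$, by Zhou and Zhu [14]. We therefore delete collisions.

*Proof.* Let $G$ contain each point of $[n]^d$ independently with probability $1/n$. Let $H$ consist of the points of $G$ that share no line with another point of $G$. Put $A_i=\varepsilon_i\mathbf 1_H(i)$, with signs independent of $G$.

We always have $\#H\le n^{d-1}$, and
$$\mathbb E\,\#H=n^{d-1}(1-1/n)^{d(n-1)}\ge e^{-d}n^{d-1}.$$
So $\#H\ge\frac12e^{-d}n^{d-1}$ with probability at least $\frac12e^{-d}$. By Markov's inequality, it suffices to prove $\mathbb E\|A\|_{\rm op}\lesssim1$.

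**Step 1: an exponential moment.** For $l\ge1$ and real $b$, we have $\cosh b\le1+b^2e^{|b|}$ and $|b|-b^2/l\le l/4$. Hence $e^{-b^2/l}\cosh b\le1+e^{l/4}b^2$. Average first over the signs and use $H\subset G$. For every deterministic array $(b_i)$, this gives
$$\mathbb E\exp\sum_{i\in H}\Big(\varepsilon_ib_i-\frac{b_i^2}l\Big)\le\mathbb E\prod_{i\in G}\big(1+e^{l/4}b_i^2\big)\le\exp\Big(\frac{e^{l/4}}n\sum_ib_i^2\Big). \tag{5}$$

**Step 2: rounding.** Let $\mathcal X$ be the finite set of tuples $x=(x^1,\dots,x^d)$ with entries in $\{\pm2,\pm4,\pm8,\dots\}$ and $\|x^j\|_2^2\le8n$ for every $j$. Put
$$w_i(x)=n^{-d/2}x^1_{i_1}\cdots x^d_{i_d},\qquad\text{so that}\quad\sum_iw_i(x)^2\le8^d.$$
Given a vector in $\sqrt nB_2^n$, round the modulus of each coordinate up to the nearest of $2,4,8,\dots$. The result has squared norm at most $8n$, and the original vector lies in the convex hull of its sign changes. By multilinearity,
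$$\|A\|_{\rm op}\le\max_{x\in\mathcal X}\sum_{i\in H}\varepsilon_iw_i(x). \tag{6}$$

For integers $1\le l\le\log_4(8n)$, let $I_l(x)=\{i:\min_j|x^j_{i_j}|=2^l\}$. These sets partition $[n]^d$. Put $\mu_l=n4^{-l}$ and define two penalties:
$$Q_l(x)=\mu_l\sum_{i\in H\cap I_l(x)}w_i(x)^2,\qquad P_l(x)=\frac3{l\mu_l}\sum_{(j,t):\,|x^j_t|\ge2^l}\log|x^j_t| .$$

**Step 3: the total penalty is bounded.** If $i\in I_l(x)$ and the minimum is attained at $j$, then
$$\mu_lw_i(x)^2=n^{1-d}\prod_{j'\ne j}\big(x^{j'}_{i_{j'}}\big)^2.$$
Deleting the $j$-th coordinate is injective on $H$. So, for each $j$, the right-hand side sums over $i\in H$ to at most $8^{d-1}$. Hence $\sum_lQ_l(x)\le d\,8^{d-1}$.

For integers $1\le l\le a$ we have $a/l\le2^{a-l}$. So an entry of $x$ of modulus $2^a$ contributes to $\sum_lP_l(x)$ at most
$$\frac3n\sum_{l=1}^a\frac al\,4^l\le\frac6n\,4^a.$$
The squares of all entries of $x$ sum to at most $8dn$. Hence $\sum_lP_l(x)\le48d$.

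**Step 4: a union bound at each level.** Let
$$Z_l=\max_{x\in\mathcal X}\Big(\sum_{i\in H\cap I_l(x)}\varepsilon_iw_i(x)-Q_l(x)-P_l(x)\Big).$$
The expression in parentheses depends on $x$ only through its truncation, in which entries of modulus less than $2^l$ are replaced by $0$. The weight $e^{-l\mu_lP_l(x)}$ is the product of $|x^j_t|^{-3}$ over the remaining entries. The total weight of all distinct truncations is therefore at most
$$\Big(1+2\sum_{a\ge l}8^{-a}\Big)^{dn}\le\exp\big(3dn\,8^{-l}\big).$$
Bound $e^{l\mu_lZ_l}$ by a sum over truncations, and apply (5) to each with $b_i=l\mu_lw_i(x)\mathbf 1_{I_l(x)}(i)$. This gives
$$\mathbb E\,e^{l\mu_lZ_l}\le\exp\big(3dn\,8^{-l}+8^de^{l/4}l^2\mu_l^2/n\big).$$
By Jensen's inequality,
$$\mathbb EZ_l\le3d\,2^{-l}+8^d\,l\,e^{l/4}4^{-l},$$
and the right-hand side is summable over $l\ge1$. By (6) and Step 3,
$$\mathbb E\|A\|_{\rm op}\le\sum_l\mathbb EZ_l+d\,8^{d-1}+48d\lesssim1.\qquad\square$$

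*End of the proof of Theorem B.* Let $m\ge2$. We may assume $\kappa>0$, so $\tau<\frac12$. Take $A$ from Proposition 3 with $d=m+1$, and regard it as a complex form. Splitting vectors into real and imaginary parts shows that its norm on $(\ell_2^n)^{m+1}$ is still $\lesssim1$. Its norm on $(\ell_1^n)^m\times\ell_\infty^n$ is at most $1$, since each line has at most one nonzero entry.

The multilinear Riesz–Thorin theorem [1, Theorems 4.4.1 and 5.1.1] states that the norm of a complex form on $\ell_{q_1}^n\times\dots\times\ell_{q_d}^n$ is a log-convex function of $(1/q_1,\dots,1/q_d)\in[0,1]^d$. Hence $A$ has norm $\lesssim1$ on $(\ell_u^n)^m\times\ell_{u^*}^n$, where $u=p_m\in[1,2]$ and $1/u+1/u^*=1$.

Define
$$\widetilde A(x^1,\dots,x^k)=A(x^1,\dots,x^m,z),\qquad z_t=x^{m+1}_t\cdots x^k_t .$$
Then $\|\widetilde A\|_2=\|A\|_2\gtrsim n^{m/2}$. Suppose $x^j\in B_{p_j}^n$ for all $j$. Then $\|x^j\|_u\le1$ for $j\le m$, and $\|z\|_{u^*}\le n^{(1-1/p_m-\tau)_+}$ by Hölder's inequality. Thus $\|\widetilde A\|\lesssim n^{(1-1/p_m-\tau)_+}$, and (4) gives
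$$\operatorname{vr}(X)\gtrsim n^{\frac12-\tau-(1-\frac1{p_m}-\tau)_+}=n^\kappa.\qquad\blacksquare$$

In particular, for $1\le p\le q\le2\le r\le\infty$, Theorem B and (4) give
$$\big\|\mathrm{id}:\ell_2^{n^3}\to\ell_p^n\otimes_\pi\ell_q^n\otimes_\pi\ell_r^n\big\|=h\asymp n^{\min(\frac1q+\frac1r,\,1)},$$
which is the statement conjectured in [11].
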